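\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The rank-metric MacWilliams identities\\
by counting nonzero trace products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the MacWilliams identities for linear rank-metric codes, in the
binomial-moment form that is the main theorem of Ravagnani's
\emph{Rank-metric codes and their duality theory}, by counting one set in
two ways. The count rests on the fact that a nonzero linear form over $\F$
vanishes on exactly a fraction $1/q$ of its domain. It needs no preliminary
lemma, no characters, and no property of the dual code other than its
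definition.
\end{abstract}

\section{The theorem and its known proofs}

Let $q$ be a prime power and let $k,m$ be positive integers; we do not
assume $k\le m$. For $M\in\F^{k\times m}$, write $M_1,\dots,M_m\in\F^k$ for
its columns. The trace product is
\[
 \langle M,N\rangle=\operatorname{Tr}(MN^t)
 =M_1\cdot N_1+\dots+M_m\cdot N_m .
\]
A \emph{code} is an $\F$-linear subspace $\C\subseteq\F^{k\times m}$. Its
\emph{dual} is
\[
 \C^\perp=\{N\in\F^{k\times m}:\langle M,N\rangle=0
 \text{ for all }M\in\C\}.
\]
The Gaussian coefficient $\qb ab$ is the number of $b$-dimensional subspaces
of an $a$-dimensional space over $\F$. It is zero unless $0\le b\le a$.

\begin{theorem}[{\cite[Theorem 31]{Rav}}]\label{main}
Let $\C\subseteq\F^{k\times m}$ be a code, and let $A_i$ and $B_i$ be the
numbers of matrices of rank $i$ in $\C$ and in $\C^\perp$, respectively.
For every integer $0\le\nu\le k$,
\begin{equation}\label{mw}
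 \sum_{i=0}^{k-\nu}A_i\qb{k-i}{\nu}
 =\frac{|\C|}{q^{m\nu}}\sum_{j=0}^{\nu}B_j\qb{k-j}{\nu-j}.
\end{equation}
\end{theorem}

\paragraph{Previous work.}
An equivalent form of the theorem, Corollary~\ref{explicit} below, is due to
Delsarte \cite{Del}, who used association schemes. Gadouleau and Yan
\cite{GY} obtained the form \eqref{mw} using characters and a calculus of
$q$-products and $q$-derivatives. There are also proofs through regular
lattices \cite{RavLat} and through $q$-polymatroids \cite{Shi}.

The simplest proof we know of is Ravagnani's \cite{Rav}, which is presented
in streamlined form in \cite[\S2]{GR} and \cite[\S2]{GKR}. For a subspace
$U\subseteq\F^k$, let $U^m$ be the space of matrices whose $m$ columns all
lie in $U$, and let $\C(U)=\C\cap U^m$ be the shortened code. That proof
first establishes the \emph{shortening duality}
\begin{equation}\label{short}
 q^{m\dim U}\,|\C(U^\perp)|=|\C|\,|\C^\perp(U)|
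\end{equation}
by a computation with orthogonal complements and dimensions. It then sums
\eqref{short} over $U$ and evaluates each side by a double count. Shiromoto
\cite[\S2]{Shi} obtains \eqref{short} from a four-term exact sequence.

\paragraph{What is new.}
The statement is not new. Our contribution is a proof that dispenses with
the preparatory duality theory: identity \eqref{mw} results directly from
counting the nonzero entries of one table of trace products, by rows and by
columns. We have not found this proof in the literature.

The counting device is classical in the Hamming metric. It is the
average-weight argument behind Plotkin's bound for linear codes \cite{MS}.
Related arguments underlie the proofs of the Hamming-metric MacWilliams
identity by Chang and Wolf \cite{CW} and by Honold \cite{Hon}. We read the
coefficients in \eqref{mw} as numbers of subspaces, as in \cite{Rav}; this
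is the $q$-analogue of MacWilliams's use of subsets \cite{Mac}. In related
recent work, Alfarano, Borello and Neri \cite{ABN} count incidences to
compare the rank distribution of a code with those of the other slice spaces
of its generator tensor.

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $L=\sum_i A_i\qb{k-i}{\nu}$ and $R=\sum_j B_j\qb{k-j}{\nu-j}$. Let $U$
range over the $G=\qb k\nu$ subspaces of $\F^k$ of dimension $\nu$, so that
$|U^m|=q^{m\nu}$. We count
\[
 T=\#\{(M,U,N): M\in\C,\ N\in U^m,\ \langle M,N\rangle\ne0\}
\]
in two ways. A linear form that is not identically zero is nonzero on the
fraction $\theta=1-1/q$ of its domain, because its $q$ fibres are cosets of
its kernel.

\smallskip
\emph{Fix $(M,U)$.} The form $N\mapsto\sum_c M_c\cdot N_c$ on $U^m$ is
identically zero exactly when $U\subseteq\ker M^t$, since the columns $N_c$
range independently over $U$. If $M$ has rank $i$, this kernel has dimension
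$k-i$, so it contains $\qb{k-i}{\nu}$ of the subspaces $U$. The form is
therefore identically zero for exactly $L$ of the $G|\C|$ pairs $(M,U)$, and
\[
 T=\theta\,q^{m\nu}\,\bigl(G|\C|-L\bigr).
\]

\emph{Fix $(U,N)$.} The form $M\mapsto\langle M,N\rangle$ on $\C$ is
identically zero exactly when $N\in\C^\perp$. A matrix $N$ of rank $j$ lies
in $U^m$ exactly when $U$ contains its column space $W$. Passing to $\F^k/W$
shows that there are $\qb{k-j}{\nu-j}$ such $U$. The form is therefore
identically zero for exactly $R$ of the $Gq^{m\nu}$ pairs $(U,N)$, and
\[
 T=\theta\,|\C|\,\bigl(Gq^{m\nu}-R\bigr).
\]

Comparing the two counts gives $q^{m\nu}L=|\C|R$, which is \eqref{mw}.
\end{proof}

The argument applies as written to all $q,k,m,\nu$ and all codes, including
$\nu\in\{0,k\}$, the zero code and the full matrix space.

\section{Comparison with the earlier proof}

The proof above shares three textbook facts with that of
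\cite{Rav,GR,GKR}: the size of $U^m$, the dimension of the solution space of
a linear system in $k$ unknowns, and the correspondence between subspaces
containing $W$ and subspaces of $\F^k/W$. The earlier proof also uses the
following steps, where the lemma numbers refer to \cite{Rav}.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item The trace product is nondegenerate, so
      $\dim\mathcal D^\perp=km-\dim\mathcal D$ for every code $\mathcal D$
      (Lemma~5).
\item The dual of an intersection of codes is the sum of their duals
      (Lemma~5).
\item $(U^m)^\perp=(U^\perp)^m$ (Lemma~27).
\item Steps 1--3 and the formula for the dimension of a sum of subspaces
      give \eqref{short} (Lemma~28).
\item A double count evaluates $\sum_U|\mathcal D(U)|$ (Lemma~30). It is
      applied once to $\C$ and once to $\C^\perp$.
\item The two sums are matched by the bijection $U\mapsto U^\perp$ and the
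      symmetry of the Gaussian coefficients.
\end{enumerate}
Our proof omits steps 1--4 and 6. It consists of one double count, which
uses the same subspace enumeration as step~5. The only added ingredient is
that the fibres of a nonzero linear form have equal size.

The duality facts have not been moved into a cited result, since the proof
cites none. In fact they follow from the count: the case $\nu=k$ reads
$|\C|\,|\C^\perp|=q^{km}$, and counting only the triples with one given $U$
yields \eqref{short}.

The count also gives the theorem a simple meaning. Form the table with rows
indexed by $M\in\C$, columns indexed by the pairs $(U,N)$, and entries
$\langle M,N\rangle$. Its rows form an ordinary linear code. Identity
\eqref{mw} says that the average Hamming weight of a row is $1-1/q$ times
the number of nonzero columns. Thus the rank-metric moment identity of
\emph{every} order is an instance of the \emph{first} moment identity for
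the Hamming metric.

\section{Delsarte's explicit form}

This section is not needed for Theorem~\ref{main}. For completeness we
deduce the explicit form of the identities, which is obtained by a matrix
inversion in \cite[Appendix~A]{Rav}. Put $p_n(z)=\prod_{t=0}^{n-1}(z-q^t)$,
with $p_0=1$. We use the classical $q$-binomial theorem (see \cite{GoRo}),
\begin{equation}\label{qbt}
 p_n(z)=\sum_{r=0}^n(-1)^rq^{\binom r2}\qb nr z^{n-r}.
\end{equation}

\begin{corollary}[{\cite[Theorem 3.3]{Del}}]\label{explicit}
In the notation of Theorem~\ref{main}, for $0\le j\le k$,
\[
 B_j=\frac1{|\C|}\sum_{i=0}^kA_i\sum_{\nu=0}^{j}
 (-1)^{j-\nu}q^{m\nu+\binom{j-\nu}{2}}\qb{k-\nu}{j-\nu}\qb{k-i}{\nu}.
\]
\end{corollary}

\begin{proof}
Following Goldman and Rota \cite{GoRo}, count the linear maps from $\F^a$ to
a vector space with $z$ elements according to their kernels. A given
subspace of dimension $b$ is the kernel of $p_{a-b}(z)$ maps, one for each
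injective linear map on the quotient. Hence
\[
 z^a=\sum_{b=0}^a\qb ab\,p_{a-b}(z).
\]
This holds whenever $z$ is a power of $q$, so it is an identity of
polynomials. Apply it with $a=k-j$ and $b=\nu-j$, and then use \eqref{mw}:
\[
 \sum_{j=0}^kB_jz^{k-j}
 =\sum_{\nu=0}^kp_{k-\nu}(z)\sum_{j=0}^{\nu}B_j\qb{k-j}{\nu-j}
 =\frac1{|\C|}\sum_{\nu=0}^kq^{m\nu}p_{k-\nu}(z)
   \sum_{i=0}^kA_i\qb{k-i}{\nu}.
\]
Now compare coefficients of $z^{k-j}$, using \eqref{qbt} with $n=k-\nu$ and
$r=j-\nu$.
\end{proof}

An equivalent generating function appears in \cite[\S3]{Shi}.

\end{document}
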